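\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in,letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Linear maps preserving unitarily invariant norms of tensor products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m,n_1,\ldots,n_m\ge2$ be integers and $N=n_1\cdots n_m$. Call a unitarily invariant norm on $M_N$ \emph{rigid} if every linear map $\phi:M_N\to M_N$ that preserves the norm of all tensor products $A_1\otimes\cdots\otimes A_m$, $A_i\in M_{n_i}$, has the form
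$$\phi(A_1\otimes\cdots\otimes A_m)=U(\varphi_1(A_1)\otimes\cdots\otimes\varphi_m(A_m))V,$$
with $U,V$ unitary and each $\varphi_i$ the identity or the transposition. We prove that an open dense set of unitarily invariant norms is rigid. The rigid norms include all polyhedral norms, all $(c,p)$-norms other than multiples of the Frobenius norm, and all $Q$-norms and their duals that are not proportional to the Frobenius norm in rank at most $\max_i n_i$. In contrast with the classical theorem on isometries, the Frobenius norm is not the only exception: $(\|X\|_F^2-\|X^{-1}\|_F^{-2})^{1/2}$ defines a unitarily invariant norm that fails to be rigid in every system.
\end{abstract}

\section{Introduction}

Let $M_n$ be the space of $n\times n$ complex matrices, with matrix units $E_{ij}$ and Frobenius norm $\|\cdot\|_F$. Singular values $s_j(X)$, and eigenvalues $\lambda_j(H)$ of Hermitian matrices, are listed in decreasing order. We fix integers $m\ge2$ and $n_1,\ldots,n_m\ge2$ and put $N=n_1\cdots n_m$. A \emph{product matrix} is a matrix $A_1\otimes\cdots\otimes A_m$ with $A_i\in M_{n_i}$. Product vectors are defined in the same way.

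A norm on $M_N$ is unitarily invariant if $\|UXV\|=\|X\|$ for all unitary $U,V$. It is then determined by its symmetric gauge function $\Phi(x)=\|\diag(x)\|$, $x\in\R^N$; see \cite[Chapter IV]{B}. Three families of such norms will concern us. For $1\le p<\infty$ and $c_1\ge\cdots\ge c_N\ge0$ with $c_1>0$, the \emph{$(c,p)$-norm} is
$$\|X\|_{(c,p)}=\Big(\sum_{j=1}^Nc_js_j^p(X)\Big)^{1/p}.$$
This family contains the Schatten norms, the Ky Fan norms, the $(p,k)$-norms and the $c$-spectral norms. A norm is \emph{polyhedral} if the unit ball of $\Phi$ is a polytope. It is \emph{$2$-convex} (respectively, \emph{$2$-concave}) if
\begin{equation}\label{Psi}
\Psi(\lambda)=\Phi\big(\sqrt{\lambda_1},\ldots,\sqrt{\lambda_N}\big)^2
\end{equation}
is convex (respectively, concave) on $[0,\infty)^N$. The $2$-convex norms are also called $Q$-norms, and the $2$-concave norms are their duals.

The linear isometries of unitarily invariant norms were first determined one norm at a time. The subject was unified by Sourour \cite{S} and by Li and Tsing \cite{LT}: unless the norm is a multiple of the Frobenius norm, its isometries on $M_N$ are the maps $X\mapsto UXV$ and $X\mapsto UX^TV$ with $U,V$ unitary. See \cite{CLS} for a survey.

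Motivated by quantum information science, Fo\v sner, Huang, Li and Sze \cite{FHLS} asked what remains true when the norm is known to be preserved only on product matrices. We call a linear map $\phi:M_N\to M_N$ a \emph{preserver} of $\|\cdot\|$ if
\begin{equation}\label{pres}
\|\phi(A_1\otimes\cdots\otimes A_m)\|=\|A_1\otimes\cdots\otimes A_m\|\quad\text{for all }A_i\in M_{n_i}.
\end{equation}
We call it \emph{standard} if there are unitary $U,V\in M_N$ such that
\begin{equation}\label{std}
\phi(A_1\otimes\cdots\otimes A_m)=U(\varphi_1(A_1)\otimes\cdots\otimes\varphi_m(A_m))V\quad\text{for all }A_i\in M_{n_i},
\end{equation}
where each $\varphi_i$ is the identity or the transposition. A standard map keeps the singular values of every product matrix, so it is a preserver of every unitarily invariant norm. The norm is \emph{rigid} if it has no other preservers.

Rigidity was proved in \cite{FHLS} for the Ky Fan norms and for the Schatten $p$-norms with $p\ne2$. Huang, Sze and Zheng \cite{HSZ} proved it for the $(p,k)$-norms with $p>2$ and left the range $1<p\le2$ open. Zheng's thesis \cite{Z} also treats weighted sums of singular values, under the name $\gamma$-norms. The proofs in \cite{FHLS,HSZ} extract orthogonality relations from inequalities special to the norm at hand. The methods available for isometries do not transfer directly, because the maps satisfying \eqref{pres} are not known in advance to be invertible or to form a group.

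These results raise the question whether the theorem of Sourour, Li and Tsing extends to tensor products, that is, whether every unitarily invariant norm not proportional to the Frobenius norm is rigid. We show that the answer is negative in every system, but that the exceptional norms form a nowhere dense set. We also prove rigidity for the three families above, apart from the restrictions stated in the abstract; this contains all the rigidity results just quoted. Section 2 gives the counterexample, which is bipartite in nature. Section 3 contains the positive results, for any number of factors.

\section{Bipartite system}

In this section $m=2$. For $X\in M_N$ put
\begin{equation}\label{nu}
\nu(X)=\begin{cases}\big(\|X\|_F^2-\|X^{-1}\|_F^{-2}\big)^{1/2}&\text{if $X$ is invertible,}\\ \|X\|_F&\text{otherwise.}\end{cases}
\end{equation}
Index the coordinates of $\C^N=\C^{n_1}\otimes\C^{n_2}$ by pairs. Given an $n_1\times n_2$ matrix $\Theta=(\theta_{kj})$ with entries of modulus one, let $W\in M_N$ be the diagonal unitary matrix with entry $\theta_{kj}$ in position $(k,j)$. Define a linear map on $M_N$ by
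\begin{equation}\label{twist}
\phi_\Theta(A\otimes B)=(A\otimes I_{n_2})\,W\,(I_{n_1}\otimes B).
\end{equation}

\begin{theorem}\label{counter}
The function $\nu$ is a $2$-convex unitarily invariant norm on $M_N$, and it is not proportional to the Frobenius norm, even on the product matrices. Every $\phi_\Theta$ is a preserver of $\nu$, and $\phi_\Theta$ is not standard if $\rank\Theta\ge2$. In particular, $\nu$ is not rigid.
\end{theorem}

The convexity of $\nu$ comes from a familiar description of the harmonic mean. Let $\Sigma=\{t\in[0,\infty)^N:\sum_jt_j=1\}$.

\begin{lemma}\label{harm}
For $\lambda\in[0,\infty)^N$, the minimum of $\sum_jt_j^2\lambda_j$ over $t\in\Sigma$ equals $(\sum_j\lambda_j^{-1})^{-1}$ if all $\lambda_j>0$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
If some $\lambda_j=0$, take $t_j=1$. Otherwise $1\le(\sum_jt_j^2\lambda_j)(\sum_j\lambda_j^{-1})$ by the Cauchy--Schwarz inequality, with equality when $t_j$ is proportional to $\lambda_j^{-1}$.
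\end{proof}

\noindent{\bf Proof of Theorem \ref{counter}.}
By Lemma \ref{harm}, $\nu(X)=\Phi(s_1(X),\ldots,s_N(X))$, where
$$\Phi(x)=\max_{t\in\Sigma}\Big(\sum_j(1-t_j^2)x_j^2\Big)^{1/2}.$$
This is a maximum of seminorms, at least one of which is a norm, and it is invariant under permutations and sign changes. So $\nu$ is a unitarily invariant norm. The function \eqref{Psi} is a maximum of linear functions, so $\nu$ is $2$-convex. The ratio $\nu(X)^2/\|X\|_F^2$ equals $1$ at $E_{11}$ and $1-N^{-2}$ at $I_N$, and both are product matrices.

For $A=(a_{ik})$ and $B=(b_{jl})$, the entry of \eqref{twist} in row $(i,j)$ and column $(k,l)$ is $a_{ik}\theta_{kj}b_{jl}$. Hence $\|\phi_\Theta(A\otimes B)\|_F=\|A\otimes B\|_F$. The matrix \eqref{twist} is invertible exactly when $A$ and $B$ are. In that case its inverse $(I\otimes B^{-1})W^*(A^{-1}\otimes I)$ has entries $(A^{-1})_{ik}\overline{\theta_{il}}(B^{-1})_{jl}$, so it has the same Frobenius norm as $(A\otimes B)^{-1}$. Thus $\phi_\Theta$ is a preserver of $\nu$.

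Finally, let all entries of $A$ and $B$ be $1$. Then $A\otimes B$ has rank one. Its image is obtained from $\Theta^T$ by repeating rows and columns, so it has the same rank as $\Theta$. A standard map cannot change the rank of a product matrix. \qed

\begin{remark}\label{multi}\rm
Theorem \ref{counter} gives a non-rigid norm in every multipartite system: apply it to the factorization $N=n_1\cdot(n_2\cdots n_m)$. A product of $m$ factors is a product for this coarser factorization, and the matrix of all ones is a product of $m$ factors of rank one.
\end{remark}

\begin{remark}\rm
Smoothness does not restore rigidity. Consider
$$\nu_\varepsilon(X)=\big(\|X\|_F^{2N}+\varepsilon|\det X|^2\big)^{1/(2N)}.$$
Its square is homogeneous of degree two and tends to $\|X\|_F^2$ in $C^2$ near the unit sphere as $\varepsilon\to0$. For small $\varepsilon>0$ the square therefore has positive definite Hessian away from $0$, and $\nu_\varepsilon$ is a strictly convex unitarily invariant norm, real analytic away from $0$. Since $|\det W|=1$, every $\phi_\Theta$ is a preserver of $\nu_\varepsilon$.
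\end{remark}

\section{Multipartite system}

From now on $m\ge2$ is arbitrary. We call a unitarily invariant norm \emph{flat} if its gauge function $\Phi$ agrees with a linear function on some open subset of $\R^N$ that contains a product vector. Nothing is assumed about $\Phi$ outside this set.

\begin{theorem}\label{main}
The following unitarily invariant norms on $M_N$ are rigid.
\begin{itemize}
\item[\rm(a)] Every flat norm, and in particular every polyhedral norm.
\item[\rm(b)] Every $2$-convex or $2$-concave norm with $\|I_n\oplus0\|\ne\sqrt n\,\|E_{11}\|$, where $n=\max_in_i$.
\item[\rm(c)] Every $(c,p)$-norm, $1\le p<\infty$, that is not a multiple of the Frobenius norm.
\end{itemize}
\end{theorem}

Let $\mathcal N$ be the set of all unitarily invariant norms on $M_N$, with the metric of uniform convergence on the Frobenius unit sphere.

\begin{theorem}\label{generic}
Every flat norm has a neighborhood in $\mathcal N$ consisting of rigid norms. Consequently, the rigid norms contain an open dense subset of $\mathcal N$.
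\end{theorem}

The proofs require some notation and several lemmas. Index the coordinates of $\C^N$ by $\alpha=(\alpha_1,\ldots,\alpha_m)$, $1\le\alpha_i\le n_i$, and let $e_\alpha$ be the coordinate vectors. Write $\Delta(d)=\diag(d)$ for $d\in\C^N$. For $a=(a_1,\ldots,a_m)\in\prod_i\R^{n_i}$, write $a^\otimes=a_1\otimes\cdots\otimes a_m$. As $a$ ranges over any nonempty open set, the vectors $a^\otimes$ span $\R^N$.

The compact connected group $G=\prod_i(U(n_i)\times U(n_i))$ acts on $M_N$ by
$$g\cdot X=(U_1\otimes\cdots\otimes U_m)\,X\,(V_1\otimes\cdots\otimes V_m)^{-1}.$$
Every product matrix has the form $g\cdot\Delta(a^\otimes)$ with $a$ nonnegative. Let $\mathcal W$ be the group of matrices $w_1\otimes\cdots\otimes w_m$ in which each $w_i$ is a signed permutation matrix.

We quote two results on rank. The first rests on a theorem of Westwick \cite{W}. In it, $\vect(A)$ is the column vector formed from the entries of $A$.

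\begin{lemma}\label{hss}\textnormal{\cite[Theorem 1.1]{HSS}}
Suppose a linear map $\phi:M_N\to M_N$ sends product matrices of rank one to matrices of rank one. Then there are matrices $R,S$ of suitable sizes such that
\begin{equation}\label{resh}
\phi(A_1\otimes\cdots\otimes A_m)=R(\varphi_1(A_1)\otimes\cdots\otimes\varphi_m(A_m))S,
\end{equation}
where each $\varphi_i$ is one of the maps $A\mapsto A$, $A^T$, $\vect(A)$, $\vect(A)^T$.
\end{lemma}

\begin{lemma}\label{loewy}\textnormal{(Loewy \cite{L}; see \cite[Theorem 1.1]{H} for this form)}
Let $1\le k<n$. Suppose a linear map $\psi:M_n\to M_N$ sends matrices of rank at most $k$ to matrices of rank at most $k$, and its image contains a matrix of rank greater than $k$. Then $\psi(A)=RAS$ for all $A$, or $\psi(A)=RA^TS$ for all $A$, with fixed matrices $R,S$.
\end{lemma}

\begin{lemma}\label{crit}
Let $\phi:M_N\to M_N$ be linear.
\begin{itemize}
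\item[\rm(i)] If $\|\phi(X)\|_F=\|X\|_F$ for all product matrices $X$ of rank one, then $\phi$ is an isometry of $(M_N,\|\cdot\|_F)$.
\item[\rm(ii)] If $\phi$ is a Frobenius isometry and sends product matrices of rank one to matrices of rank one, then $R,S$ in \eqref{resh} can be chosen to be $N\times N$ unitary matrices. If moreover $\phi(I_N)$ is invertible, then $\phi$ is standard.
\item[\rm(iii)] If $\phi$ preserves the singular values of all product matrices, then $\phi$ is standard.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Hermitian form $\tr(\phi(X)^*\phi(Y))-\tr(X^*Y)$ vanishes when $X=Y=\bigotimes_ix_iy_i^T$. By complex polarization in each of the $2m$ vectors $x_i,y_i$, it vanishes on every pair of such matrices. These matrices span $M_N$.

(ii) The map $\bigotimes_iA_i\mapsto\bigotimes_i\varphi_i(A_i)$ only rearranges entries. It is thus a Frobenius isometry from $M_N$ onto the space of $q\times r$ matrices, for some $q,r$ with $qr=N^2$. So $Y\mapsto RYS$ is a Frobenius isometry of that space into $M_N$. Taking $Y=xy^T$, we see that $R$ and $S^T$ are isometries after rescaling. Hence $q,r\le N$, and so $q=r=N$. If some $\varphi_i$ is vector-valued, then $\rank\phi(I_N)\le N/n_i<N$.

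(iii) This follows from (i) and (ii).
\end{proof}

\begin{lemma}\label{irr}
Let $\mathbb F=\R$ or $\C$, and let $\zeta\in\mathbb F\setminus\{1\}$. Suppose a nonzero subspace $\mathcal B$ of $\mathbb F^N$ is invariant under $I\otimes\cdots\otimes Q\otimes\cdots\otimes I$, with $Q$ in any position, whenever $Q$ is a permutation matrix or $Q=I+(\zeta-1)E_{ll}$. Then $\mathcal B=\mathbb F^N$. In particular, $\mathcal W$ acts irreducibly on $\R^N$.
\end{lemma}

\begin{proof}
The subspace is invariant under each $I\otimes\cdots\otimes E_{ll}\otimes\cdots\otimes I$. It is then invariant under products of these, and hence under the projection onto each coordinate. So it contains some $e_\alpha$, and by permutation it contains all of them. For the last statement take $\zeta=-1$.
\end{proof}

\begin{lemma}\label{flat}
Every flat norm is rigid.
\end{lemma}

\begin{proof}
Let $\Phi(x)=\langle b,x\rangle$ on an open set $\Omega$ containing a product vector. Then $b\ne0$. Let $\phi$ be a preserver, fix $g\in G$, and put $Y(d)=\phi(g\cdot\Delta(d))$ for $d\in\C^N$. For $Y\in M_N$ write
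$$\widehat Y=\begin{bmatrix}0&Y\\Y^*&0\end{bmatrix}.$$
Note that $\tr(\widehat Z\widehat Y)=2\re\tr(Z^*Y)$, and that $\widehat Z$ commutes with $\widehat Y$ exactly when $Z^*Y$ and $YZ^*$ are Hermitian.

\begin{claim}\label{c1}
For every $b'\in\R^N$ there is $Z\in M_N$ such that, for all $d\in\R^N$, $\widehat Z$ commutes with $\widehat Y(d)$ and $\re\tr(Z^*Y(d))=\langle b',d\rangle$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c1}.}
First let $b'=b$. On the nonempty open set $\Omega'=\{a:a^\otimes\in\Omega\}$ we have $\|Y(a^\otimes)\|=\langle b,a^\otimes\rangle$. Fix $a_0\in\Omega'$. Choose $Z$ with $\re\tr(Z^*Y)\le\|Y\|$ for all $Y$, and with equality at $Y(a_0^\otimes)$. The function
$$a\mapsto\langle b,a^\otimes\rangle-\re\tr(Z^*Y(a^\otimes))$$
is multilinear, hence harmonic. It is nonnegative on $\Omega'$ and vanishes at $a_0$, so it vanishes identically.

It follows that $\re\tr(Z^*Y)=\|Y\|$ for $Y=Y(a^\otimes)$ and every $a\in\Omega'$. For such $Y$ and any Hermitian $H$, the functions $\re\tr(Z^*e^{\ii tH}Y)$ and $\re\tr(Z^*Ye^{\ii tH})$ have a maximum at $t=0$. Differentiating shows that $YZ^*$ and $Z^*Y$ are Hermitian. The vectors $a^\otimes$ with $a\in\Omega'$ span $\R^N$, so the claim holds for $b$.

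For $w\in\mathcal W$ we have $\Phi(x)=\langle wb,x\rangle$ on $w\Omega$, so the claim also holds for $wb$. The vectors $b'$ for which it holds form a subspace, and the vectors $wb$ span $\R^N$ by Lemma \ref{irr}.

\begin{claim}\label{c2}
There are unitary $U,V$ and an invertible real matrix $L$ with $Y(d)=U\Delta(Ld)V^*$ for all $d\in\R^N$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c2}.}
Write $\C^{2N}$ as an orthogonal sum of minimal invariant subspaces $\mathcal V_j$ of the Hermitian family $\{\widehat Y(d):d\in\R^N\}$. Let $\tau_j(d)$ be the trace of $\widehat Y(d)$ on $\mathcal V_j$. If $\widehat Z$ commutes with the family, its compression to $\mathcal V_j$ is a real scalar $z_j$ by minimality, and $\tr(\widehat Z\widehat Y(d))=\sum_jz_j\tau_j(d)$. By Claim \ref{c1}, the $\tau_j$ span the dual space of $\R^N$. We may assume that $\tau_1,\ldots,\tau_N$ is a basis.

The matrix $\Gamma=I_N\oplus(-I_N)$ anticommutes with every $\widehat Y(d)$. Hence the subspaces $\Gamma\mathcal V_j$ give another such decomposition, with traces $-\tau_j$. The irreducible summands are unique up to equivalence and order, so the list of the $\tau_j$ contains the $2N$ distinct functionals $\pm\tau_1,\ldots,\pm\tau_N$. Therefore every $\mathcal V_j$ has dimension one.

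For $j\le N$, let $(u_j,v_j)$ be a vector of length $\sqrt2$ spanning $\mathcal V_j$. The vectors $(u_j,\pm v_j)$ are joint eigenvectors for the distinct functionals $\pm\tau_j$, so they are mutually orthogonal. Thus $\{u_j\}$ and $\{v_j\}$ are orthonormal bases, and $Y(d)v_j=\tau_j(d)u_j$. This proves the claim.

\medskip
Let $\alpha\ne\beta$. By Claim \ref{c2}, $Y(e_\alpha)^*Y(e_\beta)$ is Hermitian. There is a diagonal unitary product matrix $D$ with diagonal entries $1$ at $\alpha$ and $\ii$ at $\beta$. The map $X\mapsto g\cdot(DX)$ is the action of another element of $G$. Claim \ref{c2} for that element shows that $\ii\,Y(e_\alpha)^*Y(e_\beta)$ is also Hermitian. Hence $Y(e_\alpha)^*Y(e_\beta)=0$, that is, $L_{j\alpha}L_{j\beta}=0$ for all $j$.

Since $L$ is invertible, it has exactly one nonzero entry in each row and column. These entries are $\pm1$, because $\|Y(e_\alpha)\|=\|E_{11}\|$. So $Y(d)$ and $\Delta(d)$ have the same singular values. As $g$ was arbitrary, Lemma \ref{crit}(iii) applies.
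\end{proof}

\begin{lemma}\label{avg}
Every preserver of a $2$-convex or $2$-concave norm is a Frobenius isometry of $M_N$.
\end{lemma}

\begin{proof}
A symmetric convex or concave function on the simplex $\Sigma$ lies between its value at a vertex and its value at the barycenter. Apply this to \eqref{Psi}, and put $\rho(X)=\|X\|/\|X\|_F$. We obtain
$$\rho(X_-)\le\rho(X)\le\rho(X_+)\quad\text{for all }X\ne0,$$
where $X_-,X_+$ are the product matrices $E_{11},I_N$ in some order. If $\phi$ is a preserver, then $\|\phi(g\cdot X_\pm)\|=\rho(X_\pm)\|X_\pm\|_F$, and hence
\begin{equation}\label{two}
\|\phi(g\cdot X_+)\|_F\ge\|X_+\|_F,\qquad\|\phi(g\cdot X_-)\|_F\le\|X_-\|_F\qquad(g\in G).
\end{equation}
The action of $G$ on $M_N$ is unitary and irreducible, being the outer tensor product of the standard representations of the $U(n_i)$ and their duals. By Schur's lemma there is a constant $\eta$ with
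$$\int_G\|\phi(g\cdot X)\|_F^2\,dg=\eta\|X\|_F^2\quad\text{for all }X\in M_N,$$
where $dg$ is the Haar probability measure. The two inequalities in \eqref{two} give $\eta\ge1$ and $\eta\le1$. By continuity, both are therefore equalities for every $g$. Every product matrix of rank one is a multiple of some $g\cdot E_{11}$, so Lemma \ref{crit}(i) applies.
\end{proof}

\begin{lemma}\label{mono}
If $1<p<2$, every $(c,p)$-norm is rigid.
\end{lemma}

\begin{proof}
Let $\phi$ be a preserver. We continue the identity \eqref{pres} analytically. Consider the connected manifolds
$$\mathcal M=\prod_i\big(GL_{n_i}(\C)\times GL_{n_i}(\C)\times\C^{n_i}\big)\ \supset\ \mathcal M_0=\prod_i\big(U(n_i)\times U(n_i)\times\R^{n_i}\big).$$
In exponential coordinates, $\mathcal M_0$ is locally the set of real points of $\mathcal M$. So a holomorphic function on a connected open set that vanishes on a nonempty open piece of $\mathcal M_0$ is zero. For a point $(U_i,V_i,z_i)_i\in\mathcal M$, put $D_i=\diag(e^{z_{i,1}},\ldots,e^{z_{i,n_i}})$, $z_\alpha=\sum_iz_{i,\alpha_i}$, and
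$$X=\bigotimes_iU_iD_iV_i^{-1},\qquad X^\sharp=\bigotimes_iV_iD_iU_i^{-1},\qquad K=\phi^\sharp(X^\sharp)\,\phi(X).$$
Here $\phi^\sharp(Z)=\phi(Z^*)^*$, which is a complex linear map. Thus $K$ is holomorphic on $\mathcal M$. On $\mathcal M_0$ we have $K=\phi(X)^*\phi(X)$, and $X$ has singular values $e^{z_\alpha}$.

The number of distinct nonzero eigenvalues of $K$ is the rank of the matrix $(\tr K^{i+j})_{i,j=1}^N$. Let $r\le N$ be its maximum, and let $\mathcal M'$ be the set where the maximum is attained. This set is the complement of a proper analytic subset. So it is open and connected, and it meets $\mathcal M_0$ in a dense subset of $\mathcal M_0$. On a small ball in $\mathcal M'$, the distinct nonzero eigenvalues are holomorphic functions $\mu_1,\ldots,\mu_r$ of constant multiplicities. The span of holomorphic branches of $\mu_1^{p/2},\ldots,\mu_r^{p/2}$ does not depend on the choice of branches.

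For $b\in\C^N$ put $f_b=\sum_\alpha b_\alpha e^{pz_\alpha}$. By the identity theorem, the points of $\mathcal M'$ near which $f_b$ lies in this span form an open and closed subset of $\mathcal M'$. Let $\mathcal B$ be the subspace of all $b$ for which this subset is the whole of $\mathcal M'$.

\begin{claim}\label{c3}
$\mathcal B=\C^N$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c3}.}
Choose $x_0\in\mathcal M'\cap\mathcal M_0$ at which the $z_\alpha$ are distinct. Near $x_0$ in $\mathcal M_0$, the order of the $z_\alpha$ and the order of the positive numbers $\mu_j$ do not change. There the identity $\|X\|_{(c,p)}^p=\|\phi(X)\|_{(c,p)}^p$ reads $f_b=\sum_jc_j'\mu_j^{p/2}$, with constants $c_j'$ and a rearrangement $b$ of $c$. This identity extends to a neighborhood of $x_0$ in $\mathcal M$. Hence $\mathcal B\ne\{0\}$.

The following holomorphic automorphisms of $\mathcal M$ leave $X$ and $X^\sharp$ unchanged:
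\begin{itemize}
\item replace $(U_i,V_i,z_i)$ by $(U_iQ^{-1},V_iQ^{-1},Qz_i)$, for a permutation matrix $Q$;
\item replace $z_{i,l}$ by $z_{i,l}+\pi\ii$ and $U_i$ by $U_i(I-2E_{ll})$.
\end{itemize}
They leave $K$ unchanged, so composition with them preserves $\{f_b:b\in\mathcal B\}$. The first kind permutes the coordinates of $b$ in the $i$th factor. The second multiplies by $\zeta=e^{\pi\ii p}$ those $b_\alpha$ with $\alpha_i=l$. Since $\zeta\ne1$, Lemma \ref{irr} proves the claim.

\medskip
The $N$ functions $e^{pz_\alpha}$ are linearly independent. By Claim \ref{c3} they lie in a space spanned by $r\le N$ functions. Hence $r=N$, and they form a basis of that space. Put $y_{i,l}=e^{pz_{i,l}}$. Near $x_0$, with principal branches, we obtain
\begin{equation}\label{ell}
\mu_j^{p/2}=\ell_j(y):=\sum_\alpha L_{j\alpha}\,y_{1,\alpha_1}\cdots y_{m,\alpha_m}\qquad(1\le j\le N)
\end{equation}
for a constant invertible matrix $L$.

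Let $q(A_1,\ldots,A_m)=\det\phi(A_1\otimes\cdots\otimes A_m)$. By \eqref{ell}, near $x_0$ in $\mathcal M_0$,
\begin{equation}\label{det}
|\det\phi(X)|^p=\prod_j\ell_j(y)\ne0.
\end{equation}
So $|\det\phi(X)|^2$ is independent of the $U_i$ and $V_i$ near $x_0$, and by real analyticity on all of $\mathcal M_0$. If $q$ vanished at a tuple $(A_i)$ of invertible matrices, it would then vanish at $(U_iA_i)$ for all unitary $U_i$. Being holomorphic, it would vanish identically, contrary to \eqref{det}. By the Nullstellensatz and the irreducibility of the determinant, $q=\kappa\prod_i(\det A_i)^{k_i}$ for some $\kappa\ne0$ and integers $k_i\geq0$.

Now \eqref{det} gives the polynomial identity $\prod_j\ell_j(y)=|\kappa|^p\prod_{i,l}y_{i,l}^{k_i}$. Hence each $\ell_j$ is a monomial. Since $L$ is invertible, the eigenvalues of $K$ near $x_0$ are $\kappa_\alpha e^{2z_\alpha}$, with constants $\kappa_\alpha>0$. Thus
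$$\det\big(tI-\phi(X)^*\phi(X)\big)=\prod_\alpha(t-\kappa_\alpha d_\alpha^2)\quad\text{for }X=g\cdot\Delta(d),\ d=a^\otimes.$$
This holds near $x_0$, then for all $g$ and all positive $a$ by analyticity, and then for all nonnegative $a$ by continuity. For $d=e_\alpha$ it says that $\phi(X)$ has rank one and singular value $\sqrt{\kappa_\alpha}$. So \eqref{pres} forces $\kappa_\alpha=1$, and Lemma \ref{crit}(iii) applies.
\end{proof}

\begin{lemma}\label{ptwo}
If the $c_j$ are not all equal, the $(c,2)$-norm is rigid.
\end{lemma}

\begin{proof}
Fix $k<N$ with $c_k>c_{k+1}$, and put $c_{N+1}=0$. For Hermitian $H$ let $\sigma_l(H)=\sum_{j\le l}\lambda_j(H)$. Then
\begin{equation}\label{abel}
\sum_jc_j\lambda_j(H)=\sum_l(c_l-c_{l+1})\sigma_l(H).
\end{equation}
We use Ky Fan's maximum principle \cite{F}: $\sigma_l(H)$ is the maximum of $\tr(QH)$ over orthogonal projections $Q$ of rank $l$. In particular $\sigma_l$ is convex. A maximizing $Q$ lies between the spectral projections of $H$ for $(\lambda_l(H),\infty)$ and for $[\lambda_l(H),\infty)$. So it commutes with $H$, and the difference of two maximizers has its range in the eigenspace of $\lambda_l(H)$.

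The norm is $2$-convex, so any preserver $\phi$ is a Frobenius isometry by Lemma \ref{avg}. Let $X$ be a unitary product matrix and $H=\phi(X)^*\phi(X)$. Then $\tr H=N$, so $\sigma_l(H)\ge l$ for all $l$. Since $\sum_jc_j\lambda_j(H)=\sum_jc_j$, \eqref{abel} gives $\sigma_k(H)=k$, and hence $H=I$. Thus $\phi$ sends unitary product matrices to unitary matrices.

By Lemma \ref{crit}(ii), it remains to show that $\phi$ sends product matrices of rank one to matrices of rank one. Each of these is a multiple of $X_0(P_1\otimes\cdots\otimes P_m)$, where $X_0$ is a unitary product matrix and the $P_i$ are orthogonal projections of rank one. Replacing $\phi$ by the preserver $X\mapsto\phi(X_0)^*\phi(X_0X)$, we may assume $\phi(I)=I$, and we need only consider $P_1\otimes\cdots\otimes P_m$.

Put $J_i(A)=\phi(I\otimes\cdots\otimes A\otimes\cdots\otimes I)$, with $A$ in position $i$. Let $P$ be an orthogonal projection and $Q=J_i(P)$. Then $I-Q+zQ$ is unitary whenever $|z|=1$. This gives $(I-Q)^*Q=0$, so $Q$ is an orthogonal projection. In particular, $J_i$ preserves Hermitian matrices.

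\begin{claim}\label{c4}
For all orthogonal projections $P_i\in M_{n_i}$ of rank one, there is a unit vector $v$ with $J_i(P_i)v=v$ for $i=1,\ldots,m$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c4}.}
Fix unitary $U_i\in M_{n_i}$. For $x=(x_1,\ldots,x_m)\in\prod_i\R^{n_i}$, put $H_i=U_i\diag(x_i)U_i^*$, $T(x)=\sum_iJ_i(H_i)$ and $x_\alpha=\sum_ix_{i,\alpha_i}$. Apply \eqref{pres} to $\bigotimes_i(I+tH_i)$, whose image is $I+tT(x)+O(t^2)$. Comparing the first order terms as $t\to0^+$, we get
$$\sum_jc_j\lambda_j(T(x))=\sum_jc_jx_{[j]},$$
where $x_{[1]}\ge\cdots\ge x_{[N]}$ are the numbers $x_\alpha$. The right side is linear on each open chamber cut out by the hyperplanes $x_\alpha=x_\beta$. By \eqref{abel} and the convexity of all $\sigma_l$, the function $\sigma(x)=\sigma_k(T(x))$ is linear on each chamber too.

For a chamber $\mathcal C$, choose a projection $Q_{\mathcal C}$ of rank $k$ that is maximizing for $T(x)$ at one point $x\in\mathcal C$. The function $\sigma(x)-\tr(Q_{\mathcal C}T(x))$ is linear and nonnegative on $\mathcal C$ and has a zero there. So $Q_{\mathcal C}$ is maximizing throughout the closure of $\mathcal C$. By linearity it commutes with $T(x)$ for all $x$.

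The $Q_{\mathcal C}$ are not all equal. Otherwise $\sigma(x)+\sigma(-x)=0$ for all $x$, which makes every $T(x)$ scalar, whereas $\phi$ is injective and unital. So there are two chambers $\mathcal C,\mathcal C'$ with a common wall such that $Q_{\mathcal C}\ne Q_{\mathcal C'}$. The range $\mathcal V$ of $Q_{\mathcal C}-Q_{\mathcal C'}$ is nonzero and invariant under every $T(x)$. For $x$ in the wall, both projections are maximizing, so $T(x)$ is scalar on $\mathcal V$. The wall spans a hyperplane. Hence the restrictions of all $T(x)$ to $\mathcal V$ are combinations of the identity and one Hermitian operator, and they have a common eigenvector.

For each $i$, the projections $J_i(U_iE_{ll}U_i^*)$ are among the $T(x)$ and sum to $I$. So one of them fixes this eigenvector. We conclude that
$$\prod_\alpha\det\Big(mI-\sum_iJ_i(U_iE_{\alpha_i\alpha_i}U_i^*)\Big)=0\quad\text{for all unitary }U_1,\ldots,U_m.$$
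The factors are real analytic on a connected manifold, so one of them vanishes identically. Hence $mI-\sum_iJ_i(P_i)$ is singular for every choice of the $P_i$. This matrix is the sum of the projections $I-J_i(P_i)$, so a unit vector in its kernel has the required property.

\medskip
With $v$ as in Claim \ref{c4}, consider
$$\omega(y)=v^*\phi\Big(\bigotimes_i\big(I-y_i(I-P_i)\big)\Big)v,\qquad y\in\C^m.$$
This polynomial has degree at most one in each variable, constant term $1$, and no linear terms. If $|1-y_i|=1$ for all $i$, the argument of $\phi$ is unitary, so $|\omega(y)|\le1$.

Suppose $\omega$ is not constant, and take a nonconstant monomial $\kappa\prod_{i\in S}y_i$ of least degree in it. Then $|S|\ge2$. Setting the other variables equal to zero leaves $1+\kappa\prod_{i\in S}y_i$. The circle $|1-y|=1$ contains points of every argument in $(-\pi/2,\pi/2)$, so the product can be given any argument in $(-\pi,\pi)$. We can therefore make $\re(\kappa\prod_{i\in S}y_i)>0$, which contradicts $|\omega|\le1$.

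Thus $\omega\equiv1$, and $y=(1,\ldots,1)$ gives $v^*\phi(\bigotimes_iP_i)v=1$. Since $\|\phi(\bigotimes_iP_i)\|_F=1$, it follows that $\phi(\bigotimes_iP_i)=vv^*$.
\end{proof}

We can now prove the two theorems.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
(a) Flat norms are rigid by Lemma \ref{flat}. The gauge function of a polyhedral norm is the maximum of finitely many distinct linear functionals. The difference of any two of them, evaluated at $a^\otimes$, is a nonzero polynomial in $a$. So there is a product vector at which all of them take different values, and $\Phi$ is linear near it.

(b) Normalize so that $\|E_{11}\|=1$, and order the factors so that $n_1=n$. The value $1$ is the maximum of $\Psi$ on $\Sigma$ in the convex case and the minimum in the concave case. If it is attained at a relative interior point of a face, then $\Psi=1$ on that face, and by symmetry on all faces of the same dimension. Hence there is $k\ge1$ such that $\|X\|=\|X\|_F$ exactly when $\rank X\le k$. By hypothesis $k<n$.

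Let $\phi$ be a preserver. It is a Frobenius isometry by Lemma \ref{avg}, so
\begin{equation}\label{rk}
\rank\phi(X)\le k\iff\rank X\le k\qquad\text{for every product matrix }X.
\end{equation}
For $A_2,\ldots,A_m$ of rank one, apply Lemma \ref{loewy} to $A\mapsto\phi(A\otimes A_2\otimes\cdots\otimes A_m)$. As $\phi$ is injective, it sends product matrices of rank one to matrices of rank one. By Lemma \ref{crit}(ii), it has the form \eqref{resh} with $R,S$ unitary.

Suppose $\varphi_1$ is vector-valued. Then $I_n\otimes E_{11}\otimes\cdots\otimes E_{11}$ has rank $n>k$, while its image has rank one. Suppose instead that $\varphi_i$ is vector-valued for some $i>1$. Take $A_1=I_k\oplus0$, $A_i=I$ and all other factors equal to $E_{11}$. The product has rank $kn_i>k$, while its image has rank at most $k$. Both cases contradict \eqref{rk}, so $\phi$ is standard.

(c) For $p=1$ the norm is polyhedral, and (a) applies. The cases $1<p<2$ and $p=2$ are Lemmas \ref{mono} and \ref{ptwo}. For $p>2$, the function \eqref{Psi} is the gauge function of the $(c,p/2)$-norm, so it is convex. Also $\|I_n\oplus0\|\le n^{1/p}\|E_{11}\|<\sqrt n\,\|E_{11}\|$, so (b) applies. \qed

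\medskip
\noindent{\bf Proof of Theorem \ref{generic}.}
Let $\|\cdot\|$ be flat, with $\Phi(x)=\langle b,x\rangle$ on an open set $\Omega$ containing a product vector. Suppose that norms $\|\cdot\|_j\in\mathcal N$, with gauge functions $\Phi_j$, converge to $\|\cdot\|$ and have nonstandard preservers $\phi_j$. The matrix units are product matrices, so the sequence $\phi_j$ is bounded. We may assume that it converges. Its limit is a preserver of $\|\cdot\|$, and hence is standard by Lemma \ref{flat}.

For $X=A_1\otimes\cdots\otimes A_m$ put
$$F_j(X,t)=\det\big(tI-\phi_j(X)^*\phi_j(X)\big)-\det(tI-X^*X).$$
These are real polynomials of bounded degree in $t$ and the real and imaginary parts of the entries of the $A_i$. Their degree in $t$ is less than $N$. Let $\varepsilon_j$ be the Euclidean norm of the coefficient vector of $F_j$. Then $\varepsilon_j>0$ by Lemma \ref{crit}(iii), and $\varepsilon_j\to0$. Passing to a subsequence, we may assume that $F_j/\varepsilon_j\to F\ne0$.

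Call $a\in\prod_i\R^{n_i}$ \emph{regular} if the entries of $d=a^\otimes$ have distinct nonzero squares. For $g\in G$ and regular $a$, define $v(g,a)\in\R^N$ by
$$v_\alpha(g,a)=-\frac{F(g\cdot\Delta(d),\,d_\alpha^2)}{2d_\alpha\prod_{\beta\ne\alpha}(d_\alpha^2-d_\beta^2)}.$$
Put $X=g\cdot\Delta(d)$. The singular values of $\phi_j(X)$ tend to those of $X$. So they are the absolute values of the entries of real vectors $d^{(j)}$ with $d^{(j)}\to d$. Substituting $t=(d_\alpha^{(j)})^2$ in $F_j$ gives
$$F_j\big(X,(d_\alpha^{(j)})^2\big)=-\prod_\beta\big((d_\alpha^{(j)})^2-d_\beta^2\big).$$
Therefore $v^{(j)}=(d^{(j)}-d)/\varepsilon_j$ converges to $v(g,a)$.

Since $\phi_j$ is a preserver, the convex function $s\mapsto\Phi_j(d+sv^{(j)})$ takes the same value at $s=0$ and at $s=\varepsilon_j$. It is at least this value outside $(0,\varepsilon_j)$. In the limit,
$$\Phi(d+s\,v(g,a))\ge\Phi(d)\quad\text{for all }s\in\R.$$
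If $d\in\Omega$, this gives $\langle b,v(g,a)\rangle=0$. For fixed $g$ the left side is a rational function of $a$, so the equality holds for all regular $a$.

Let $w=\bigotimes_iw_i\in\mathcal W$ and $wa=(w_1a_1,\ldots,w_ma_m)$. There is $g_w\in G$ with $\Delta(wd)=g_w\cdot\Delta(d)$ for all $d$, and the definition of $v$ gives $v(g,wa)=w\,v(gg_w,a)$. Thus the span of all the vectors $v(g,a)$ is invariant under $\mathcal W$. It is orthogonal to $b\ne0$, so it is $\{0\}$ by Lemma \ref{irr}.

Consequently, for a dense set of tuples $(A_i)$, the polynomial $F(X,\cdot)$ has $N$ distinct roots. Its degree is less than $N$, so $F=0$, a contradiction. This proves the first assertion.

Finally, any gauge function has the form $\Phi(x)=\max_{y\in B}\langle y,x\rangle$, where $B$ is the dual unit ball. Replacing $B$ by finer and finer finite nets that are invariant under all signed permutations, we approximate $\Phi$ by polyhedral gauge functions. These are flat, as shown in the proof of Theorem \ref{main}(a). So the interior of the set of rigid norms is dense in $\mathcal N$. \qed

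\section{Conclusion and remarks}

In every bipartite or multipartite system, the tensor analogue of the theorem of Sourour, Li and Tsing is false, but the norms for which it fails form a nowhere dense set. Among the $(c,p)$-norms the classification is complete: such a norm is rigid exactly when it is not a multiple of the Frobenius norm. This includes the $(p,k)$-norms with $1<p\le2$, which were left open in \cite{HSZ}. If a $2$-convex or $2$-concave norm is given by one symmetric gauge function for matrices of all sizes, and is not a multiple of the Frobenius norm, then Theorem \ref{main}(b) shows that it is rigid as soon as one tensor factor is large enough.

The proofs do not use induction on the number of factors, nor the classification of isometries. The central step in Lemmas \ref{flat} and \ref{mono} is a dimension count. One linear relation between the singular values of $X$ and of $\phi(X)$, or between their $p$th powers, is carried by symmetry into $N$ independent relations, while $\phi(X)$ has only $N$ singular values. The supporting tools are classical: Hermitian dilation, Schur's lemma, Ky Fan's principle and monodromy. The passage from rank one matrices to the form \eqref{std} relies on \cite{HSS,W}.

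We have not obtained an intrinsic description of all non-rigid norms. The norm $\nu$ is $2$-convex and agrees with the Frobenius norm on all singular matrices, so the condition in Theorem \ref{main}(b) cannot simply be dropped. We do not know how far the rank $\max_in_i$ in that condition can be raised. It would also be interesting to know whether every non-rigid norm is within an absolute constant factor of a multiple of the Frobenius norm.

\end{document}
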